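\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{Theta functions and the Chow ring of the generic flag variety of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the generic complete flag variety of $E_8$ in characteristic zero. By lifting the Schubert presentation of the split flag variety to elliptic cohomology, we show that the map from the Chow ring of $X$ to its graded Grothendieck ring is not injective. Thus Karpenko's conjecture fails for $E_8$.

\begin{description}
\item \textsl{2020 Mathematics Subject Classification:} 14C25, 14M15, 20G41, 11F50.
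\item \textsl{Key words:} flag varieties, Chow rings, elliptic cohomology, theta functions.
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a split semisimple group over a field $k$ of characteristic zero, with a split maximal torus $T$ and a Borel subgroup $B\supset T$. A $G$--torsor $\mathcal{E}$ over an extension $F$ of $k$ gives a \textsl{twisted flag variety} $X=\mathcal{E}/B$, which becomes $\Xb=G/B$ over an algebraic closure of $F$. The variety $X$ is called \textsl{generic} if $\mathcal{E}$ is the generic fiber of $GL_N\to GL_N/G$ for an embedding $G\subset GL_N$.

Sending a subvariety to its structure sheaf defines a surjection
\begin{equation}
\varphi :\CH^*(X)\longrightarrow \mathrm{gr}^*K(X) \tag{1.1}
\end{equation}
onto the graded ring of the topological filtration on the Grothendieck ring. Its kernel is a torsion group. For generic $X$ the target can be computed from the root datum, so the following statement would determine the Chow ring.

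\head{Conjecture 1.1} (Karpenko \cite{K1})\textbf{.} \textsl{If $X$ is generic, then $\varphi$ is an isomorphism.}

\bigskip

The conjecture holds for the simple groups of types $A$ and $C$, for the special orthogonal groups, for $Spin(m)$ with $m\le 12$, and for $G_2$, $F_4$ and the simply connected $E_6$ \cite{K1,K2,K3}. Yagita \cite{Y} disproved it for $Spin(17)$ and $Spin(19)$. Further counterexamples are due to Baek--Karpenko \cite{BK}, Baek--Devyatov \cite{BD} and, with the aid of a computer, Petrov--Wohlschlager--Zolotarev \cite{PWZ}. All of these are spin groups. As far as we know, the types $E_7$ and $E_8$ have remained undecided. We settle the case of $E_8$.

\head{Theorem 1.2.} \textsl{Let $\mathcal{E}$ be an $E_8$--torsor over a field of characteristic zero such that every closed point of $X=\mathcal{E}/B$ has degree divisible by $2^6$. Then the kernel of $\varphi$ contains an element of order $2$.}

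\textsl{The generic torsor has this property. Hence Conjecture 1.1 is false for $E_8$.}

\bigskip

Our starting point is the Schubert presentation of Duan and Zhao \cite{DZ}. They obtain $\CH^*(\Xb)$ from the weights by adjoining a few special classes $y$. Each of these is tied to the weights by a pair of relations, a linear one $p\cdot y+\alpha$ and a monic one $y^k+\beta$. For $E_8$ at the prime $2$ there are four special classes, $y_3,y_5,y_9,y_{15}$. We show that the same pattern persists in elliptic cohomology, and that there a single class replaces all four.

Let $\oo=\Z_{(2)}[\zeta]$ with $\zeta=e^{2\pi i/3}$, a discrete valuation ring with uniformizer $2$. Let $\Lambda=\oo[a_1,a_3]$, with $a_i$ in degree $-i$. The cubic
\begin{equation}
y^2+a_1xy+a_3y=x^3,\qquad t=-x/y, \tag{1.2}
\end{equation}
has a formal group law over $\Lambda$ in the parameter $t$. It defines an oriented cohomology theory $A^*=\Omega^*\otimes_{\mathbb{L}}\Lambda$, where $\Omega^*$ is algebraic cobordism and $\mathbb{L}$ is the Lazard ring \cite{LM}. For $G=E_8$ put
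\[
\Lambda'=\Lambda[a_3^{-1}],\qquad H=A^*(\Xb)[a_3^{-1}],\qquad E_4=a_1(a_1^3-24a_3),
\]
and let $M\subset H$ be the $\Lambda'$--subalgebra generated by the first Chern classes of line bundles.

\head{Theorem 1.3.} \textsl{There is a unit $w\in H$ of degree $0$ such that}

\textsl{i) $H=M+Mw+Mw^2+Mw^3$;}

\textsl{ii) $E_4\cdot w\in M$ and $a_1\cdot w^2\in M$;}

\textsl{iii) $w^4\in M$.}

\noindent\textsl{Consequently $a_1E_4\cdot H\subset M$.}

\bigskip

The element $a_1E_4$ has degree $-5$. If $\varphi$ were injective, a criterion of \cite{PWZ} would turn Theorem 1.3 into a variety over $X$ of dimension at most $5$ with odd $\chi(\mathcal{O})$. Such a variety has a closed point of degree not divisible by $2^6$. This contradicts Totaro's value $2^6\cdot3^2\cdot5$ for the torsion index of $E_8$.

Section 2 extracts from the Schubert presentation a description of the four special classes. Section 3 constructs $w$ and derives its relations from the theta function of the $E_8$ lattice. Section 4 shows that $w$ generates $H$ over $M$, and Section 5 completes the proofs. No machine computation is used beyond the published presentation of \cite{DZ}. From now on $G=E_8$.

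\section{The special Schubert classes at the prime $2$}

Let $\omega_1,\dots,\omega_8$ be the fundamental weights, a basis of the character lattice $T^*$. Put
\[
S=\Z_{(2)}[\omega_1,\dots,\omega_8],\qquad C=\CH^*(\Xb)\otimes\Z_{(2)},
\]
and use the same letter for a polynomial and for its image in $C$. Write $\omega=\omega_2$, and let $P$ be the corresponding maximal parabolic subgroup.

We recall what is needed from \cite[Theorem 3.1, Lemma 4.4, Theorem 5.1]{DZ}. The ring
\begin{equation}
\CH^*(G/P)=\Z[\omega,y_3,y_4,\dots,y_{10},y_{15}]/\langle r_j\rangle_{j\in\{8,9,10,12,14,15,18,20,24,30\}}, \tag{2.1}
\end{equation}
in which subscripts are codimensions, is an additive direct summand of $\CH^*(\Xb)$. Together with the weights it generates $\CH^*(\Xb)$. There are eight weights whose elementary symmetric functions $c_i$ have the images
\begin{equation}
\begin{array}{l}
c_1=3\omega,\quad c_2=4\omega^2,\quad c_3=2y_3+2\omega^3,\quad c_4=3y_4+\omega^4,\\[2pt]
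c_5=2y_5+\omega(\cdots),\quad c_6=5y_6+2y_3^2+2\omega(\cdots),\\[2pt]
c_7=y_7+2\omega(\cdots),\quad c_8=y_8,
\end{array} \tag{2.2}
\end{equation}
where the dots stand for integral polynomials in the generators of (2.1). Of the relations we use only the congruence
\begin{equation}
r_{12}\equiv y_4^3+y_6^2+\omega^5y_7 \pmod 2 \tag{2.3}
\end{equation}
and the following coefficients:
\begin{equation}
\begin{array}{l|ccc|cc|c|ccc}
\hline\hline
\text{relation}&&r_8&&\multicolumn{2}{c|}{r_9}&r_{10}&&r_{15}&\\ \hline
\text{monomial}&y_8&y_4^2&\omega y_7&y_9&\omega^2y_7&y_{10}&y_{15}&y_7y_8&y_4^2y_7\\
\text{coefficient}&3&-3&-2&2&-1&3&2&-1&0\\ \hline\hline
\end{array} \tag{2.4}
\end{equation}
In particular $C$ is generated by the weights and $y_3,y_5,y_9,y_{15}$. Let
\[
I=2C+S^+C+(C^+)^2,
\]
where $+$ indicates positive degrees. For $d>0$ the degree $d$ part of $C/I$ is spanned by $y_d$ if $d\in\{3,5,9,15\}$, and is zero otherwise.

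Call $g\in S^+$ \textsl{even} if its image lies in $2C$. As $C$ is torsion free, the class $\frac12g\in C$ is then defined. Modulo $I$ it depends only on $g$ modulo $2S$. Let $D_m$ be the derivation of $S$ with $D_m\omega_i=\omega_i^{2^m}$. Modulo $2$ it sends every weight $\lambda$ to $\lambda^{2^m}$, and it is induced by a Steenrod operation on $C/2$. So it preserves even polynomials.

Let
\[
Q=\sum_{i\le j}m_{ij}\,\omega_i\omega_j,\qquad m_{ij}\in\Z,
\]
be the Weyl invariant quadratic form with value $1$ on the coroots. Up to sign it is the quadratic relation $4\omega^2-c_2$, so $Q=0$ in $C$. By (2.2) and (2.3) the polynomial
\[
f=(c_4+\omega^4)^3+c_6^2+\omega^5c_7
\]
of degree $12$ is even as well.

\head{Lemma 2.1.} \textsl{Modulo $I$ one has}
\[
\tfrac12D_1Q\equiv y_3,\qquad \tfrac12D_2Q\equiv y_5,\qquad \tfrac12D_3Q\equiv y_9,\qquad \tfrac12D_2f\equiv y_{15}.
\]

\noindent\textbf{Proof.} Let $s_j$ be the power sums of the eight weights. Since $Q\equiv c_2$ modulo $2$, we may replace $D_mQ$ by $g_m=s_1s_{2^m}-s_{2^m+1}$. By Newton's formulae, the coefficients of $c_3$ in $g_1$, of $c_5$ in $g_2$, and of $c_1^2c_7$ in $g_3$ are $-3$, $-5$ and $-1$. The ring (2.1) has no relations below degree $8$. So (2.2) shows that $y_3$ and $y_5$ occur in $\frac12g_1$ and $\frac12g_2$ with odd coefficients. This gives the first two congruences.

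In degrees $9$ and $15$ define additive maps $\nu_9,\nu_{15}$ to $\Z/4$ by
\[
\nu_9(y_9)=1,\quad \nu_9(\omega^2y_7)=2;\qquad \nu_{15}(y_{15})=1,\quad \nu_{15}(y_7y_8)=\nu_{15}(y_4^2y_7)=2,
\]
all other monomials going to $0$. By (2.4), $\nu_9$ kills $r_9$ and $\omega r_8$, and $\nu_{15}$ kills $r_{15}$ and $y_7r_8$. No other product of a monomial with a relation involves $y_{15}$, $y_7y_8$ or $y_4^2y_7$. Thus $\nu_d$ is defined on $\CH^d(G/P)$. Modulo $2$ it is the coefficient of $y_d$. Hence an even polynomial $g$ in the $c_i$ with $\nu_d(g)=2$ satisfies $\frac12g\equiv y_d$ modulo $I$.

By (2.2), the only monomial in the $c_i$ on which $\nu_9$ is nonzero is $c_1^2c_7$. Therefore $\nu_9(g_3)=2$. Likewise $\nu_{15}$ is nonzero only on $c_7c_8$ and $c_4^2c_7$. Modulo $2$ and $c_1$ we have
\[
D_2f\equiv c_4^2\,D_2c_4\equiv c_4^2\,(s_4c_3-s_5c_2+s_6c_1-s_7).
\]
As $c_7$ has coefficient $7$ in $s_7$, the value of $\nu_{15}$ on this polynomial is $2$. $\square$

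\section{Theta functions and elliptic classes}

Let $t(z)=z+\cdots\in(\Lambda\otimes\Q)[[z]]$ be the exponential of the formal group law of (1.2). The Riemann--Roch theorem for oriented theories \cite{P2} gives a ring homomorphism $A^*(\Xb)\to \CH^*(\Xb)\otimes\Lambda\otimes\Q$ with
\begin{equation}
c_1(L_\lambda)\longmapsto t(\lambda),\qquad [\,g:Y\to\Xb\,]\longmapsto g_*\Big(\prod_i t(\eta_i)/\eta_i\Big). \tag{3.1}
\end{equation}
Here $L_\lambda$ is the line bundle of the weight $\lambda$, and the $\eta_i$ are the Chern roots of the virtual normal bundle of $g$. Resolutions of the Schubert varieties form a $\Lambda$--basis of $A^*(\Xb)$. So the homomorphism is injective and becomes bijective over $\Q$. We treat it as an inclusion.

\head{Lemma 3.1.} \textsl{A power of $a_1$ annihilates $H/M$.}

\head{Proof.} The $\Lambda'$--module $H/M$ is finitely generated. So it suffices to show that $(H/M)\otimes\kappa=0$ for every homomorphism from $\Lambda'$ to an algebraically closed field $\kappa$ in which $a_1\ne0$.

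Over $\kappa$ the formal group law is strictly isomorphic to $t_1+t_2-\beta t_1t_2$ for some $\beta\neq0$. This is clear in characteristic $0$. In characteristic $2$ it follows from Lazard's classification, since $[2](t)=2t-a_1t^2+\cdots$ shows that the height is $1$. The Landweber--Novikov operation attached to this isomorphism identifies the rings $H\otimes\kappa$ and $K(\Xb)\otimes\kappa$, and it matches their subalgebras generated by first Chern classes. Finally, $K(\Xb)$ is generated by line bundles because $G$ is simply connected \cite{St}. $\square$

\bigskip

We now regard $\Lambda$ as a ring of modular forms on $\Gamma_1(3)$; see \cite{HBJ,MR}. Let $q=e^{2\pi i\tau}$ and $z_0=2\pi i/3$, and let $\wp,\sigma$ be the Weierstrass functions of the lattice $2\pi i(\Z+\tau\Z)$. The cubic (1.2) is parametrized by
\[
x=\wp(z)-\wp(z_0),\quad 2y+a_1x+a_3=\wp'(z),\quad a_3=\wp'(z_0),\quad a_1=\wp''(z_0)/\wp'(z_0).
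\]
With the unit $\delta=1+2\zeta=\sqrt{-3}$ of $\oo$ one has $a_1=\delta a$ and $a_3=\delta^3b/27$, where
\[
a=\sum_{m,n\in\Z}q^{m^2+mn+n^2}=1+6q+6q^3+6q^4+\cdots,\qquad b=\frac{\eta(\tau)^9}{\eta(3\tau)^3}=1-9q+\cdots .
\]
The forms $a,b$ have weights $1,3$ and freely generate the ring of modular forms. The form $b$ has a single simple zero, at the cusp $0$. The element $E_4=a(9a^3-8b)$ is the normalized Eisenstein series of weight $4$, and
\[
a^3/b=1+27h,\qquad h=\eta(3\tau)^{12}/\eta(\tau)^{12}=q+12q^2+90q^3+508q^4+\cdots .
\]

By a \textsl{form} we shall mean a homogeneous element of $\Lambda'\otimes_\oo\mathbb{C}$, that is, a modular form which may have a pole at the cusp $0$. Each graded piece of $\Lambda'$ is $a^ib^j\oo[h]$ for some $0\le i\le2$ and $j\in\Z$. Since $h=q+\cdots$, it follows that
\begin{equation}
\text{a form whose $q$--expansion lies in $\oo[[q]]$ belongs to $\Lambda'$.} \tag{3.2}
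\end{equation}

Put $u=e^z$, and let $E_2=1-24q-\cdots$ be the quasimodular Eisenstein series. Recall the expansions \cite[Chapter I]{Si}
\begin{align*}
\wp_0:=\wp-\tfrac1{12}&=\frac{u}{(1-u)^2}+\sum_{n\ge1}\sum_{d\mid n}d\,(u^d-2+u^{-d})\,q^n,\\
\sigma&=e^{-E_2z^2/24}\,e^{-z/2}\,(u-1)\prod_{n\ge1}\frac{(1-q^nu)(1-q^nu^{-1})}{(1-q^n)^2}.
\end{align*}
Both $\wp_0$ and $\wp_1:=(\wp'-\wp_0)/2=u^2/(1-u)^3+\cdots$ have integral coefficients. Moreover $a_1\equiv1$ modulo $2\oo[[q]]$, and
\[
x=\wp_0(z)-\wp_0(z_0),\qquad y=\wp_1(z)-\wp_1(z_0)+\tfrac12(1-a_1)\,x .
\]
So $(u-1)^2x$ and $(u-1)^3y$ are units of $\oo[[q]][[u-1]]$. Therefore
\begin{equation}
\frac{t(z)}{u-1}\quad\text{and}\quad e^{E_2z^2/24}\,e^{z/2}\,\frac{\sigma(z)}{t(z)}\quad\text{are units of }\oo[[q]][[u-1]]. \tag{3.3}
\end{equation}

Passing to eight variables, view the weights as linear functions of $z\in\mathrm{Lie}(T)$, and set
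\[
\varepsilon=e^{E_2Q/12},\qquad R=\oo[[q]][[e^{\omega_1}-1,\dots,e^{\omega_8}-1]]=\oo[[q]][[t(\omega_1),\dots,t(\omega_8)]].
\]
The two descriptions of $R$ agree by (3.3).

\head{Definition 3.2.} An element $\Phi\in R$ is an \textsl{integral series of weight $k$ and index $\ell$} if, for each $d$, the Taylor coefficients of degree $d$ of $\varepsilon^{-\ell}\Phi$ in $\omega_1,\dots,\omega_8$ are forms of weight $k+d$.

By (3.2) these coefficients lie in $\Lambda'\otimes\Q$. The image of $\varepsilon^{-\ell}\Phi$ in $H\otimes\Q$ is denoted by $[\Phi]$. $\square$

\bigskip

Weights and indices add under multiplication, and $[\Phi\Phi']=[\Phi][\Phi']$.

\head{Lemma 3.3.} \textsl{Let $\Phi$ be an integral series of index $\ell$. Then}

\textsl{i) $[\Phi]\in H$;}

\textsl{ii) $[\Phi]\in M$ if $\ell=0$;}

\textsl{iii) $[\Phi]=\Phi|_{z=0}\cdot1$ if $\Phi$ is Weyl invariant.}

\head{Proof.} The coordinates of $[\Phi]$ in a homogeneous basis of $H$ are forms. Since $Q=0$ in $C$, the $q$--expansion of $[\Phi]$ is the image of $\Phi$ itself. This image is a polynomial over $\oo[[q]]$ in the nilpotent classes $t(\omega_i)\in H$. So the coordinates have integral expansions, and (3.2) gives i).

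If $\ell=0$, the coefficients of $\Phi$ as a series in the $t(\omega_i)$ are forms with integral expansions. They lie in $\Lambda'$, which gives ii). Assertion iii) holds because invariant polynomials of positive degree vanish in $C\otimes\Q$. $\square$

\bigskip

Let $\xi=\sum n_\lambda e^\lambda$ be a virtual character of $T$ with $\sum n_\lambda\lambda=0$ and $\sum n_\lambda\lambda^2=2\ell Q$. The coefficient of $z^d$ in $\sigma(z)/t(z)=1+\cdots$ is a form of weight $d$. Hence, by (3.3),
\[
\Psi(\xi)=\varepsilon^{\ell}\prod_\lambda\Big(\frac{\sigma}{t}(\lambda)\Big)^{n_\lambda}
\]
is an integral series of weight $0$ and index $\ell$, with inverse $\Psi(-\xi)$. From here on we fix
\begin{equation}
\xi=\sum_\lambda n_\lambda e^\lambda=\sum_{i\le j}m_{ij}(e^{\omega_i}-1)(e^{\omega_j}-1),\qquad w=[\Psi(-\xi)]\in H . \tag{3.4}
\end{equation}
This $\xi$ has $\ell=1$. The class $w$ is a unit, and $w-1$ is nilpotent. Applying Lemma 3.3 to $\Phi\cdot\Psi(-\xi)^\ell$ we obtain
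\begin{equation}
\Phi|_{z=0}\cdot w^\ell\in M\quad\text{for every Weyl invariant integral series $\Phi$ of index $\ell$.} \tag{3.5}
\end{equation}

\head{Lemma 3.4.} \textsl{The classes $w^4$, $E_4w$ and $a_1w^2$ belong to $M$.}

\head{Proof.} The roots $\alpha$ of $E_8$ satisfy $\sum\alpha=0$ and $\sum\alpha^2=120Q$. So $\Psi(\sum e^\alpha)$ is an invariant integral series of index $60$ with value $1$, and $w^{60}\in M$ by (3.5). The binomial series with exponent $1/15$ has coefficients in $\Z_{(2)}$. Hence $w^4\in M$.

Next consider the theta function of the even unimodular lattice $T^*$,
\[
\Theta(\tau,z)=\sum_{\lambda\in T^*}q^{(\lambda,\lambda)/2}e^{\lambda(z)},\qquad \Theta(\tau,0)=E_4 .
\]
For $\gamma\in SL_2(\Z)$ with bottom row $(c,d)$ it satisfies
\begin{equation}
\Phi\Big(\gamma\tau,\frac{z}{c\tau+d}\Big)=(c\tau+d)^k\exp\Big(\frac{\ell\,c\,Q(z)}{2\pi i\,(c\tau+d)}\Big)\,\Phi(\tau,z) \tag{3.6}
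\end{equation}
with $(k,\ell)=(4,1)$. The function $\varepsilon$ satisfies the same law with $(k,\ell)=(0,1)$. So $\Theta$ is an invariant integral series of index $1$, and $E_4w\in M$.

For the last relation, write $\Phi=\Theta/b=\sum_{n\ge0}\sum_\lambda c(n,\lambda)q^ne^\lambda$, where $c(n,\lambda)\in\Z$. This function satisfies (3.6) on $\Gamma_1(3)$ with $(k,\ell)=(1,1)$. Its Hecke transform is
\[
\Phi_2=\frac12\sum_{j=0,1}\Phi\Big(\frac{\tau+j}2,z\Big)-\Phi(2\tau,2z)
=\sum c(2n,\lambda)q^ne^\lambda-\sum c(n,\lambda)q^{2n}e^{2\lambda}.
\]
This is the operator $V_2$ of \cite[\S4]{EZ} in weight $1$; the minus sign is the value at $2$ of the nontrivial character modulo $3$. Explicitly, $-\Phi(2\tau,2z)$ satisfies (3.6) with $(k,\ell)=(1,2)$ on $\Gamma_1(3)\cap\Gamma_0(2)$, and $\Phi_2$ is its trace to $\Gamma_1(3)$. Thus $\Phi_2$ is an invariant integral series of weight $1$ and index $2$. Its value at $z=0$ is $T_2(E_4/b)$, where
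\[
T_2\Big(\sum c(n)q^n\Big)=\sum c(2n)q^n-\sum c(n)q^{2n}.
\]

We have $E_4/b=a+243\,ah$ and $ah=q+18q^2+162q^3+1054q^4+\cdots$. The operator $T_2$ at most doubles the order of a pole at the cusp $0$, where $h$ has a simple pole. So $T_2(a)$ is a constant multiple of $a$, and its constant term shows that it is zero. Likewise $T_2(ah)$ is $a$ times a polynomial of degree at most $2$ in $h$. From $T_2(ah)=18q+1053q^2+\cdots$ we get $T_2(ah)=ah(18+729h)$. Therefore
\[
\Phi_2|_{z=0}=81\,a\,\Big(1-\frac{a^3}b\Big)\Big(1-\frac{3a^3}b\Big).
\]
By Lemma 3.1 the last two factors act invertibly on $H/M$. So (3.5) gives $a_1w^2\in M$. $\square$

\section{Generators of the elliptic cohomology ring}

We now recover the four special Schubert classes from $w$ and the line bundles. It suffices to do so on the curve $y^2+y=x^3$, whose reduction modulo $2$ is supersingular.

\head{Theorem 4.1.} \textsl{One has $H=M[w]$.}

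\head{Proof.} Specialize to $a_1=0$, $a_3=1$. Then $dz=(1-4t^3)^{-1/2}dt$, and the Weierstrass invariants are $g_2=0$, $g_3=-1$. Thus
\[
z=t+\tfrac12t^4+\tfrac67t^7+2t^{10}+O(t^{13}),\qquad \sigma=z+\tfrac1{840}z^7+O(z^{13}),
\]
and consequently
\begin{equation}
t=z-\tfrac12z^4+O(z^7),\qquad \log\frac{\sigma}{t}=\tfrac12t^3+\tfrac{11}{15}t^6+\tfrac{97}{60}t^9+O(t^{12}). \tag{4.1}
\end{equation}

By (3.1) the ring $H_0=H/(a_1,a_3-1)H$ is an $\oo$--lattice in $C\otimes\Q(\zeta)$. Say that an element has \textsl{order} $\ge d$, and write it as $O(d)$, if its components of codimension less than $d$ vanish. For such an element of $H_0$ the component of codimension $d$, its \textsl{leading term}, lies in $C\otimes\oo$. By (3.1) and (4.1), every $x\in C$ of codimension $d$ has a lift to $H_0$ of the shape
\begin{equation}
\tilde x=x+x'+O(d+6),\qquad x'\text{ of codimension }d+3,\quad 2x'\in C. \tag{4.2}
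\end{equation}

Let $v\in H_0$ be the image of $w^{-1}$. Let $J\subset H_0$ be the ideal generated by $2$, the classes $t(\lambda)$, the class $v-1$, and all products of two elements of positive order. We claim that $J$ contains every element of positive order.

Each homogeneous element of $I\otimes\oo$ is the leading term of an element of $J$. So, by descending induction on the order, it is enough to find for $d=3,5,9,15$ an element of $J$ of order $\geq d$ whose leading term is a unit times $y_d$ modulo $I\otimes\oo$. With $n_\lambda$ as in (3.4), put
\[
p_j=\sum n_\lambda\lambda^j\in S,\qquad P_j=\sum n_\lambda t(\lambda)^j=p_j+O(j+3)\in J.
\]
The binomial theorem gives $p_{2^m+1}\equiv D_mQ$ modulo $2S$, and (4.1) gives
\begin{equation}
\log v=\tfrac12P_3+\tfrac{11}{15}P_6+\tfrac{97}{60}P_9+O(12). \tag{4.3}
\end{equation}

\textsl{Case $d=3$.} The element $v-1$ has leading term $\frac12p_3$. This is congruent to $y_3$ by Lemma 2.1.

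\textsl{Case $d=5$.} Since $Q=0$ in $C$, we have
\[
Q\big(t(\omega_1),\dots,t(\omega_8)\big)=-\tfrac12D_2Q+O(8).
\]
This element lies in $J$, and Lemma 2.1 applies.

\textsl{Case $d=15$.} The ring $C$ needs no generator in degree $12$. So $f=2\sum x_kz_k$ in $C$, with homogeneous $x_k,z_k\in C^+$. Using the lifts (4.2) we obtain the element
\[
f\big(t(\omega_1),\dots,t(\omega_8)\big)-2\sum\tilde x_k\tilde z_k=-\tfrac12D_2f-\sum\big(2x_k'\cdot z_k+x_k\cdot2z_k'\big)+O(18)
\]
of $J$. The last sum lies in $(C^+)^2\subset I$. So the leading term is congruent to $y_{15}$.

\textsl{Case $d=9$.} Consider
\[
m=\prod_\lambda\big(1+t(\lambda)^3\big)^{n_\lambda},\qquad e=\tfrac12(P_3^2-P_6).
\]
The class $e$ is the quadratic term in the expansion of $m$ in the $t(\lambda)^3$. So both $m-1$ and $e$ lie in $J$. Since $\log m=P_3-\frac12P_6+\frac13P_9+O(12)$, formula (4.3) yields
\begin{align*}
v^2m^{-1}-1&=\tfrac{59}{30}P_6+\tfrac{29}{10}p_9+O(12),\\
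P_3(v-1)&=\tfrac12P_3^2+\tfrac{11}{15}p_3p_6+(\tfrac12p_3)^3+O(12).
\end{align*}
Hence $J$ contains
\[
v^2m^{-1}-1+\tfrac{59}{15}\big(e-P_3(v-1)\big)=\tfrac{29}5\cdot\tfrac12p_9-\tfrac{59}{15}\Big(\tfrac{11}{15}p_3p_6+(\tfrac12p_3)^3\Big)+O(12).
\]
The second term on the right lies in $I$, and $\frac12p_9\equiv y_9$ by Lemma 2.1. This proves the claim.

\smallskip

The claim says that the classes $t(\lambda)$ and $v-1$ span the cotangent space of the local Artinian $\mathbb{F}_4$--algebra $H_0/2$. So they generate this algebra, and by Nakayama's lemma they generate $H_0$ over $\oo$. As $w^{-1}\in M[w]$, the graded $\Lambda'$--module $N=H/M[w]$ satisfies $N/(a_1,a_3-1)N=0$. Since $a_3$ is a homogeneous unit of nonzero degree, this forces $N=a_1N$. By Lemma 3.1, $N=0$. $\square$

\section{Proofs of Theorems 1.2 and 1.3}

\noindent\textbf{Proof of Theorem 1.3.} Assertions ii) and iii) are Lemma 3.4. Assertion i) follows from iii) and Theorem 4.1. Since $a_1E_4w^3=(E_4w)(a_1w^2)$, the element $a_1E_4$ multiplies each of $1,w,w^2,w^3$ into $M$. $\square$

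\bigskip

For $a_3=0$ the formal group law of (1.2) is $t_1+t_2-a_1t_1t_2$. Thus $\CK^*=A^*/a_3A^*$ is connective $K$--theory with coefficients in $\oo$ and Bott element $a_1$. By \cite{LM}, its quotient by $a_1$ is $\CH^*\otimes\oo$. Setting $a_1=1$ gives maps
\[
\kappa:\CK^j(X)\longrightarrow K(X)\otimes\oo,\qquad [\,g:Y\to X\,]\longmapsto[Rg_*\mathcal{O}_Y].
\]
Their images lie in the $j$-th step of the topological filtration, and they induce $\varphi\otimes\oo$.

Call a class on $\Xb$ \textsl{rational} if it is the restriction of a class on $X$. The next lemma is the criterion of \cite[Section 3]{PWZ}, which rests on an observation of Karpenko. We include the argument for the theory $A^*$.

\head{Lemma 5.1.} \textsl{Suppose that $\varphi\otimes\Z_{(2)}$ is injective. If $x\in A^*(\Xb)$ and $a_3x$ is rational, then $x$ is rational.}

\head{Proof.} An element of $\CK^j(X)$ killed by $\kappa$ has zero image in $\CH^j(X)\otimes\oo$. So it is $a_1$ times an element of $\CK^{j+1}(X)$, which is again killed by $\kappa$. Since $\CK^j(X)=0$ for $j>\dim X$, descending induction shows that $\kappa$ is injective on each $\CK^j(X)$. The restriction $K(X)\to K(\Xb)$ is injective \cite{P1}. Hence so is $\CK^*(X)\to\CK^*(\Xb)$.

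Now let $a_3x$ be the restriction of $x_1\in A^*(X)$. The image of $x_1$ in $\CK^*(X)$ restricts to zero, so $x_1=a_3x_2$ for some $x_2\in A^*(X)$. As $A^*(\Xb)$ is free over $\Lambda$, the class $x_2$ restricts to $x$. $\square$

\head{Proof of Theorem 1.2.} Suppose that the torsion group $\ker\varphi$ has no element of order $2$. Then $\varphi\otimes\Z_{(2)}$ is injective. Let $[\mathrm{pt}]\in A^*(\Xb)$ be the class of a point. Every line bundle $L_\lambda$ is defined on $X$. So, by Theorem 1.3, the class $a_3^n\,a_1E_4[\mathrm{pt}]$ is rational for some $n\geq0$. By Lemma 5.1 the class $a_1E_4[\mathrm{pt}]$ is rational. Reducing modulo $a_3$, we find that
\[
a_1^5\,[\mathrm{pt}]\in\CK^*(\Xb)\quad\text{is rational.}
\]

A class of dimension $5$ in $\CK^*(X)$ is an $\oo$--linear combination of classes $a_1^{5-d}[Y\to X]$, with $Y$ smooth and projective of dimension $d\le5$. Such a class pushes forward to $\chi(Y,\mathcal{O}_Y)\,a_1^5$ on $\mathrm{Spec}\,F$. The class $a_1^5[\mathrm{pt}]$ pushes forward to $a_1^5$. So $\chi(Y,\mathcal{O}_Y)$ is odd for at least one such $Y$.

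On the other hand, each Chern number of $Y$ is the degree of a zero--cycle on $Y$, hence of a zero--cycle on $X$. It is therefore divisible by $2^6$. The denominators of the Todd polynomials in dimensions at most $5$ divide $1440=2^5\cdot45$. By the Hirzebruch--Riemann--Roch theorem $\chi(Y,\mathcal{O}_Y)$ is even, a contradiction.

Finally, let $X$ be generic. By Grothendieck's theorem \cite[Theorem 1.1]{T2}, the greatest common divisor of the degrees of its closed points is the torsion index of $G$. For $E_8$ this index is $2^6\cdot3^2\cdot5$ \cite{T1}. $\square$

\head{Corollary 5.2.} \textsl{Conjecture 1.1 fails for every split semisimple group in characteristic zero that has a simple factor of type $E_8$.}

\head{Proof.} Such a group is a direct product $E_8\times G'$. The conjecture does not depend on the choice of a generic torsor \cite[Lemma 2.1]{K1}, so we may take the product of generic torsors of the two factors. The resulting flag variety $X_1$ maps flatly to the generic variety $X$ of $E_8$. Let $V=GL_N/B'$, where $B'$ is a Borel subgroup of $G'\subset GL_N$. The map $\CH^*(X)\to\CH^*(X_{F(V)})$ factors through $\CH^*(X_1)$. It is injective, by specialization at a rational point of the smooth variety $V$. Since $\varphi$ commutes with flat pull--back, its kernel on $X_1$ is nonzero. $\square$

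\head{Remark 5.3.} The proof shows that $\ker\varphi\ne0$, but it does not exhibit a cycle in the kernel or determine its codimension. Characteristic zero is needed for algebraic cobordism. The argument gives no contradiction for $E_7$, whose torsion index is too small, and we do not decide that case. $\square$

\head{Remark 5.4.} The closest earlier work is \cite{PWZ}. There the criterion of Lemma 5.1 is applied to eight odd spin groups, on the basis of machine computations in truncated Brown--Peterson cohomology.

The definition of $w$ is modelled on the $\sigma$--orientation of Ando, Hopkins and Strickland \cite{AHS}. Weyl invariant theta functions were studied by Looijenga \cite{Lo}; for their role in elliptic cohomology see \cite{An}. Hecke transforms of $\Theta$ were used by Sakai \cite{Sa} to construct Jacobi forms for $E_8$. The exponent $4$ in Theorem 1.3 is the $2$--part of the order $60$ of the Rost invariant. This agrees with the link between that invariant and the second Morava $K$--theory found by Sechin and Semenov \cite{SS}. For the topological Morava $K$--theory of the exceptional groups see \cite{HMNS}. $\square$

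\end{document}
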